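\documentclass[10pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\CRTS}{\mathrm{CRT}_{\mathrm{S}}}
\newcommand{\CRTI}{\mathrm{CRT}_{\mathrm{I}}}
\newcommand{\CRTW}{\mathrm{CRT}_{\mathrm{W}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Circular repetition thresholds on all alphabets:\\
The weak threshold, and a trace formula for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A circular word is $\beta$-free if none of its conjugates has a factor of exponent at least $\beta$. Suppose that the $k$-ary $\beta$-free (or $\beta^+$-free) words have growth rate $\alpha>1$. We prove that the number of these words of length $n$ that remain free when read circularly is
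\[
(\omega_1^n+\dots+\omega_R^n)\,\alpha^n+O(\rho^n),
\]
where $R\geq 1$, the $\omega_i$ are roots of unity, and $\rho<\alpha$. Nothing else is assumed about $k$ or $\beta$. In particular, the formula holds for exponents below $2$, down to the repetition threshold $\RT(k)$, for every $k\geq 3$. We deduce that
\begin{enumerate}
\item the weak circular repetition threshold equals $\RT(k)$ for every $k$, which is the weak half of a conjecture of Currie, Mol, and Rampersad;
\item circular and linear power-free words have the same growth rate, which answers a question of Shur for all alphabets and exponents; and
\item the growth rate of every power-free language with rational exponent is computable.
\end{enumerate}

\noindent
{\bf MSC 2020:} 68R15, 05A16

\noindent
{\bf Keywords:} Circular words; Repetition threshold; Circular repetition threshold; Growth rate
\end{abstract}

\section{Introduction}

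A positive integer $p$ is a \emph{period} of the word $w=w_1\dots w_n$ if $w_i=w_{i+p}$ whenever both letters exist, and the \emph{exponent} of $w$ is $n$ divided by its least period. For $\beta>1$, a word is \emph{$\beta$-free} if all of its factors have exponent less than $\beta$, and \emph{$\beta^+$-free} if all of them have exponent at most $\beta$. A \emph{power-free language} is the set of all $\beta$-free words, or of all $\beta^+$-free words, over some finite alphabet. The \emph{repetition threshold} $\RT(k)$ is the infimum of those $\beta$ for which infinitely many $k$-ary words are $\beta$-free. Its values are
\[
\RT(2)=2,\quad \RT(3)=\tfrac74,\quad \RT(4)=\tfrac75,\quad \RT(k)=\tfrac{k}{k-1}\ \mbox{ for } k\geq 5.
\]
They were predicted by Dejean~\cite{Dejean}, and the proof, which is the work of many authors, was completed in~\cite{CR,Rao}. We write $\mathcal{T}_k$ for the language of $k$-ary $\RT(k)^+$-free words.

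The \emph{circular word} $(w)$ is the set of all conjugates (cyclic shifts) of $w$. It is $\beta$-free or $\beta^+$-free if every conjugate is. Currie, Mol, and Rampersad~\cite{CMR} consider the \emph{weak}, \emph{intermediate}, and \emph{strong} circular repetition thresholds $\CRTW(k)$, $\CRTI(k)$, and $\CRTS(k)$. These are the infima of those $\beta$ for which $k$-ary $\beta$-free circular words exist for infinitely many lengths, for all but finitely many lengths, and for all lengths, respectively. Thus
\[
\RT(k)\leq\CRTW(k)\leq\CRTI(k)\leq\CRTS(k).
\]
They found the last values of the strong threshold, confirming Gorbunova's formula~\cite{Gorbunova} $\CRTS(k)=1+1/\lceil k/2\rceil$ for all $k\geq 4$. They also conjectured that
\begin{equation}\label{conj}
\CRTW(k)=\CRTI(k)=\RT(k)\quad\mbox{for all } k\geq 4.
\end{equation}
The same equalities hold for $k=3$, and $\CRTW(2)=2$ goes back to Thue (see~\cite{CMR}). Mol and Rampersad~\cite{MR} proved that $\CRTW(k)=\RT(k)$ for $k\geq 45$. A recent manuscript of Tunev~\cite{Tunev} gives computer-verified constructions of circular words in $\mathcal{T}_k$, and of exponentially many linear ones, for a number of odd and even $k\geq 5$. All of these results rest on explicit constructions of circular words.

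Behind~(\ref{conj}) lies a more basic question: how much is lost when a power-free word is required to close up into a circle? For a language $L$ that is closed under taking factors, let $L_n$ be the set of its words of length $n$, and let $\alpha=\alpha(L)=\lim|L_n|^{1/n}$ be its \emph{growth rate}. Let $c(n)$ be the number of words of length $n$ all of whose conjugates lie in $L$. Shur~\cite{ShurCirc} asked whether $c(n)$ also has growth rate $\alpha$ for ternary square-free words. Bui and Rosenfeld~\cite{BR} proved that it does for square-free words on at least five letters. They also showed that $\alpha$ is computable when the forbidden factors satisfy an explicit numerical inequality; earlier two-sided bounds on $\alpha$ are surveyed in~\cite{ShurSurvey}. Hypotheses of this kind ask for room to spare, and at the repetition threshold there is very little.

In this article, we show that no numerical hypothesis is needed. For \emph{every} power-free language with $\alpha>1$, we prove (Theorem~\ref{main}) that
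\begin{equation}\label{formula}
c(n)=(\omega_1^n+\dots+\omega_R^n)\,\alpha^n+O(\rho^n),
\end{equation}
where $R\geq 1$, the $\omega_i$ are roots of unity, and $\rho<\alpha$. So there is an integer $d$ such that $c(n)\sim R\alpha^n$ as $n$ runs through the multiples of $d$. We also show that the usual upper bounds on $\alpha$, obtained by forbidding only short repetitions, converge exponentially fast, so that $\alpha$ is computable (Corollary~\ref{computable}).

To apply~(\ref{formula}) at the threshold we need $\alpha(\mathcal{T}_k)>1$. This is in the refereed literature for every $k\geq 3$ other than $12,14,\dots,26$, and we give a short proof for these eight values in Section~\ref{even}. (That section overlaps with the results announced in~\cite{Tunev}, which we do not use.) We conclude in Theorem~\ref{weak} that
\[
\CRTW(k)=\RT(k)\quad\mbox{for all } k\geq 2.
\]
We do not prove the intermediate half of~(\ref{conj}). We obtain circular words at the threshold only for the large multiples of $d$, and this gives $\CRTI(k)\leq\RT(k-1)$ for $k\geq 4$.

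The proof of~(\ref{formula}) uses the cluster method of Goulden and Jackson~\cite{GJ}, which Edlin and Zeilberger~\cite{EZ} adapted to circular words for finite sets of forbidden factors. The idea that an entropy gap makes a zeta function meromorphic is familiar in symbolic dynamics; see Buzzi~\cite{Buzzi}, and see Pavlov~\cite{Pavlov} for subshifts with few forbidden words. A power-free subshift has no periodic points, so its usual zeta function is trivial. Here circular words take the place of periodic points.

\section{$c(n)=\sum\lambda_i^n+O(\rho^n)$}\label{trace}

We start with an outline. The short forbidden factors are built into a finite graph, and the long ones are removed by inclusion--exclusion, in overlapping clusters. In a long repetition, a fixed proportion of the letters are copies of earlier letters, so clusters are exponentially rarer than words of the language. It follows that a certain determinant, which governs the count of linear words, is holomorphic beyond $1/\alpha$. It must then vanish at $1/\alpha$. The same determinant governs the count of circular words, and there its zeros cannot cancel. We need just one property of powers.

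\begin{definition}
Let $L$ be a language over $k$ letters that is closed under taking factors. A word is \emph{forbidden} if it is not in $L$ but all of its proper factors are. For $0<\delta\leq 1$, we say that $L$ is \emph{$\delta$-doubled} if every forbidden word $f$ contains two (possibly overlapping) occurrences of some word of length at least $\delta|f|$.
\end{definition}

The $\beta$-free and $\beta^+$-free languages are $(1-1/\beta)$-doubled. Indeed, a forbidden word $f$ has a period $p\leq|f|/\beta$, and its prefix of length $|f|-p$ is also a suffix. Likewise, the words avoiding a pattern of length $t$ in which every variable appears at least twice form a $(1/t)$-doubled language.

Throughout Sections~\ref{trace} and~\ref{roots}, let $L$ be a $\delta$-doubled language with growth rate $\alpha>1$. For $M\geq 2$, let $L^{(M)}$ be the set of words whose factors of length at most $M$ all lie in $L$. This language is also $\delta$-doubled, and we write $\alpha_M$ for its growth rate. Let $G_M$ be the directed graph with vertex set $L_{M-1}$ in which each word of $L_M$ is an edge from its prefix to its suffix, and let $A_M$ be its adjacency matrix. We identify the walks of length $n$ in $G_M$ with the words of length $n+M-1$ in $L^{(M)}$.

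Call a word $w\in L^{(m)}$ \emph{heavy} if it has pairwise disjoint factors $f_1,\dots,f_t$, of total length at least $|w|/3$, such that each $f_i$ has length greater than $m$ and contains two occurrences of a word of length at least $\delta|f_i|$.

\begin{lemma}\label{heavy}
There are $m\geq 2$ and $\theta\in(1,\alpha)$ such that $L^{(m)}$ has $O(\theta^n)$ heavy words of length $n$.
\end{lemma}

\begin{proof}
Choose $a>\alpha$ with $a^{1-\delta/3}<\alpha$, choose $m_0\geq 2$ with $|L_{m_0}|\leq a^{m_0}$, and put $C=k^{m_0}$. Cutting words into blocks of length $m_0$, we see that $|L^{(m)}_\ell|\leq Ca^\ell$ for all $\ell\geq 0$ and all $m\geq m_0$.

Let $w$ be a heavy word of length $n$, and note that $t\leq n/m$. For each $f_i$, record where the first occurrence begins, where the second begins, and where the second ends. Since the $f_i$ are disjoint, this information amounts to three $t$-subsets of $\{1,\dots,n\}$. Now erase the $t$ second occurrences. We are left with $t+1$ words of $L^{(m)}$, of known lengths adding up to at most $(1-\delta/3)n$. From these words and the recorded positions, $w$ can be rebuilt from left to right. So the number of heavy words of length $n$ is at most
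\[
\sum_{t\leq n/m}\binom{n}{t}^3C^{t+1}a^{(1-\delta/3)n}\leq C\left(e^{3\eta(1/m)}\,C^{1/m}\,a^{1-\delta/3}\right)^n,
\]
where $\eta(x)=-x\log x-(1-x)\log(1-x)$. For large $m$, the expression in parentheses is less than $\alpha$.
\end{proof}

Fix such $m$ and $\theta$ for the rest of this section, and call a forbidden word \emph{long} if its length exceeds $m$. If some intervals cover a segment or a circle, then repeatedly choosing a longest interval disjoint from those already chosen yields disjoint intervals that cover at least a third of it. Hence a word of $L^{(m)}$ that is covered by occurrences of long forbidden words is heavy. If a circular word is covered in this way, then one of its conjugates is heavy.

The next lemma keeps the coefficients in the inclusion--exclusion small. It is due in essence to Greene~\cite{Greene}; see Gessel~\cite{Gessel} for the connection with clusters.

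\begin{lemma}\label{intervals}
Let $J$ be a finite interval of integers, and let $(I_x)$ be a finite family of subintervals of $J$, where empty and repeated intervals are allowed. Then the sum of $(-1)^{|S|}$ over all sets $S$ of indices with $\bigcup_{x\in S}I_x=J$ is $-1$, $0$, or $1$.
\end{lemma}

\begin{proof}
We use induction on the size of the family, the empty family being trivial. If some $I_x$ is empty, then adding or removing $x$ pairs off all terms, and the sum is $0$. If $I_x\subseteq I_y$ with $x\neq y$, then the same pairing cancels all terms with $y\in S$, so $I_y$ may be deleted. Otherwise, at most one member contains the least element of $J$. If none does, the sum is $0$. If $I_x$ does, the sum is the negative of the corresponding sum for the subintervals $I_y\setminus I_x$ ($y\neq x$) of $J\setminus I_x$.
\end{proof}

A walk $P$ of length $|P|=n\geq 1$ in $G_m$ visits vertices at times $0,\dots,n$. An occurrence of a long forbidden word in $P$ is a subwalk with at least two edges, and we say that it \emph{bridges} the times of its interior vertices. Define
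\[
\mu(P)=\sum_S(-1)^{|S|},
\]
where $S$ runs over the sets of such occurrences that together bridge all of the times $1,\dots,n-1$. Then $\mu(P)=1$ if $n=1$, and $|\mu(P)|\leq 1$ in general by Lemma~\ref{intervals}. If $n\geq 2$ and $\mu(P)\neq 0$, then $P$ is heavy. Let $K(z)$ be the matrix, indexed by the vertices of $G_m$, with entries
\[
K(z)_{uv}=\sum_{P\colon u\to v}\mu(P)z^{|P|},\qquad\mbox{and let}\qquad D(z)=\det(I-K(z)).
\]
By Lemma~\ref{heavy}, the coefficient of $z^n$ in $K(z)$ is $O(\theta^n)$. So $K$ and $D$ are holomorphic for $|z|<1/\theta$, and $D(0)=1$.

The sum of $(-1)^{|S|}$ over \emph{all} sets $S$ of occurrences of long forbidden words in $P$ is $1$ if $P\in L$, and $0$ otherwise. Cutting $P$ at the times that $S$ does not bridge, we find that this sum equals $\sum\mu(P_1)\cdots\mu(P_r)$, taken over all ways of splitting $P$ into consecutive walks $P_1,\dots,P_r$ of positive length. Therefore
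\begin{equation}\label{linear}
\sum_{n\geq 0}|L_{n+m-1}|\,z^n=\mathbf{1}^{T}(I-K(z))^{-1}\mathbf{1},
\end{equation}
where $\mathbf{1}$ is the all-ones vector. We now do the same on a circle.

\begin{lemma}\label{cyclic}
The coefficient of $z^n$ in $-zD'(z)/D(z)$ is $c(n)+O(n^3\theta^n)$.
\end{lemma}

\begin{proof}
Let $n\geq 2m$. The closed walks of length $n$ in $G_m$ correspond to the words $w$ of length $n$ whose conjugates all lie in $L^{(m)}$. Thus $c(n)=\sum_w\sum_S(-1)^{|S|}$, where $S$ runs over the sets of circular occurrences in $w$ of long forbidden words of length at most $n$. Times are now read modulo $n$, and each occurrence bridges an arc of fewer than $n$ times.

First consider the sets $S$ that bridge every time. If there is such a set, then $w$ has a heavy conjugate, so only $O(n\theta^n)$ words $w$ are involved. Fix one of them. Regard the arcs that contain $0$ as subintervals of $(-n,n)$ containing $0$, and regard the other arcs as subintervals of $[1,n-1]$. Group the sets $S$ according to the union $[-a,b]$ of their arcs of the first kind. Within a group, the arcs of the first kind must have union $[-a,b]$, and independently, the arcs of the second kind must cover the (possibly empty) interval $[b+1,n-a-1]$. So the sum over a group is a product of two sums as in Lemma~\ref{intervals}. There are at most $n^2$ groups, and hence all these terms contribute $O(n^3\theta^n)$.

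For every other set $S$, cut the closed walk at the times that are not bridged. This gives a closed chain of walks $P_1,\dots,P_r$ of total length $n$, where $P_1$ is chosen to contain the first edge of $w$. There are $|P_1|$ possible places for that edge. The sets $S$ that produce a given chain contribute $\mu_n(P_1)\cdots\mu_n(P_r)$, where $\mu_n$ is defined like $\mu$, but using only forbidden words of length at most $n$. We have $\mu_n(P)=\mu(P)$ unless $|P|>n-m+1$. In that case the other walks in the chain have total length less than $m$, while $\mu_n(P)$ and $\mu(P)$ are bounded by $1$ and vanish unless $P$ is heavy. So replacing $\mu_n$ by $\mu$ changes the total by $O(n\theta^n)$. After this replacement, the total is the coefficient of $z^n$ in
\[
\sum_{r\geq 1}\tr\left(zK'(z)K(z)^{r-1}\right)=\tr\left(zK'(z)(I-K(z))^{-1}\right)=-\frac{zD'(z)}{D(z)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{traceformula}
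There are $\rho\in(1,\alpha)$, $\kappa\in(0,1)$, and complex numbers $\lambda_1,\dots,\lambda_s$ of modulus greater than $\rho$ such that the following hold.
\begin{enumerate}
\item\label{ta} $c(n)=\sum_i\lambda_i^n+O(\rho^n)$, and $|L_n|=\sum_iQ_i(n)\lambda_i^n+O(\rho^n)$ for some polynomials $Q_i$.
\item\label{tb} $\lambda_1=\alpha=\max_i|\lambda_i|$.
\item\label{tc} If $\tilde L$ is $\delta$-doubled and has the same words of length at most $M$ as $L$, then $\alpha(\tilde L)=\alpha+O(\kappa^M)$, uniformly in $\tilde L$. In particular, $\alpha_M=\alpha+O(\kappa^M)$.
\item\label{td} Each $\lambda_i$ is within $O(\kappa^M)$ of an eigenvalue of $A_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\rho\in(\theta,\alpha)$ so that $D$ has no zero of modulus $1/\rho$. Let $1/\lambda_1,\dots,1/\lambda_s$ be the zeros of $D$ in $|z|<1/\rho$, listed with multiplicity. Then $-zD'/D$ differs from $\sum_i\lambda_iz/(1-\lambda_iz)$ by a function holomorphic on $|z|\leq 1/\rho$, so Lemma~\ref{cyclic} gives the first formula in~\ref{ta}. By~(\ref{linear}), the series $\sum|L_n|z^n$ is meromorphic on this disc, with poles only among the $1/\lambda_i$. This gives the second formula.

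That series has nonnegative coefficients and radius of convergence $1/\alpha<1/\rho$. By Pringsheim's theorem it is singular at $1/\alpha$, so $\alpha$ is one of the $\lambda_i$. On the other hand, $\sum c(n)z^n$ has a pole at every $1/\lambda_i$, and $c(n)\leq|L_n|$. Hence $|\lambda_i|\leq\alpha$ for all $i$, which proves~\ref{tb}.

Let $\tilde L$ be as in~\ref{tc}, with $M\geq m$. It has the same graph $G_m$ and the same heavy words as $L$. So~(\ref{linear}) and Lemma~\ref{cyclic} hold for $\tilde L$, with a matrix $\tilde K$ and a determinant $\tilde D$, and the coefficients of $\tilde K$ obey the same bounds as those of $K$. The coefficients of $\tilde K$ and $K$ agree up to degree $M-m+1$. Therefore
\[
\tilde D(z)-D(z)=O\left((\theta/\rho)^M\right)\quad\mbox{uniformly for } |z|\leq 1/\rho.
\]
Put $\kappa=(\theta/\rho)^{1/s}$. The zeros of $D$ in this disc have multiplicity at most $s$. By Rouch\'e's theorem, for large $M$ the function $\tilde D$ has exactly $s$ zeros $1/\tilde\lambda_i$ in the disc, none of them on the boundary, and they can be numbered so that $\tilde\lambda_i=\lambda_i+O(\kappa^M)$. The two formulas in~\ref{ta} now hold for $\tilde L$ and the $\tilde\lambda_i$. The first shows that $\alpha(\tilde L)\geq\max|\tilde\lambda_i|$, as above, and the second shows the reverse inequality. This proves~\ref{tc}.

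Finally, take $\tilde L=L^{(M)}$. For $n\geq M$, its circular count is $\tr A_M^n$. Thus $\tr A_M^n=\sum_i\tilde\lambda_i^n+O(\rho^n)$ as $n\to\infty$. Comparing the poles of the generating functions, we see that every $\tilde\lambda_i$ is an eigenvalue of $A_M$. This proves~\ref{td}.
\end{proof}

\section{$c(n)\sim R\alpha^n$ along an arithmetic progression}\label{roots}

It remains to understand the $\lambda_i$ of modulus $\alpha$. The Perron--Frobenius theorem does not apply directly, since these numbers are only limits of eigenvalues of larger and larger matrices. Instead, we turn an eigenvector of $A_M$ into a Markov chain that carries a rotating phase. If the angle of rotation were irrational, then the chain would have to remember more than its graph can store.

We write $H$ for Shannon entropy and $I(X;Y)$ for mutual information, with natural logarithms. We use one standard consequence of the data processing inequality (see~\cite{CT}). If an event has probability at least $\tfrac12$ under the joint law of $(X,Y)$, and probability at most $\epsilon\leq 1$ under the product of the two marginal laws, then
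\begin{equation}\label{info}
I(X;Y)\geq\tfrac12\log(1/\epsilon)-\log 2.
\end{equation}

\begin{lemma}\label{unity}
If $|\lambda_i|=\alpha$, then $\omega=\lambda_i/\alpha$ is a root of unity.
\end{lemma}

\begin{proof}
Let $M$ be large. By Theorem~\ref{traceformula}\ref{td}, there is a vector $\xi\neq 0$ with $A_M\xi=\lambda\xi$ and $\lambda=\alpha\omega+O(\kappa^M)$. On the set $U$ of vertices where $\xi$ is nonzero, define
\[
\varphi(u)=\frac{\xi(u)}{|\xi(u)|}\qquad\mbox{and}\qquad g(u)=\sum_vA_M(u,v)|\xi(v)|\geq|\lambda||\xi(u)|.
\]
Let $X_0,X_1,\dots$ be a stationary Markov chain on $U$ with transition probabilities $A_M(u,v)|\xi(v)|/g(u)$. The entries of $A_M$ are $0$ and $1$, so by stationarity its entropy rate is
\[
h=H(X_1\mid X_0)=\E\log\frac{g(X_0)}{|\xi(X_1)|}=\E\log\frac{g(X_0)}{|\xi(X_0)|}\geq\log|\lambda|.
\]
Since the chain walks in $G_M$, we also have $h\leq\log\alpha_M$.

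We first show that the phase $\varphi$ rotates almost deterministically. The expectation of $\varphi(X_1)$ given $X_0=u$ is $\lambda\xi(u)/g(u)$. Putting $\omega'=\lambda/|\lambda|$ and using Jensen's inequality, we obtain
\[
\E\left[\varphi(X_1)\,\overline{\omega'\varphi(X_0)}\right]=|\lambda|\,\E\frac{|\xi(X_0)|}{g(X_0)}\geq|\lambda|e^{-h}\geq\frac{|\lambda|}{\alpha_M}=1-O(\kappa^M).
\]
Hence $\E|\varphi(X_1)-\omega'\varphi(X_0)|^2=O(\kappa^M)$. Since $\omega'=\omega+O(\kappa^M)$, the triangle inequality gives
\begin{equation}\label{rotate}
\E\left|\varphi(X_j)-\omega^j\varphi(X_0)\right|\leq j\epsilon_M\quad\mbox{for all } j\geq 0,\mbox{ where }\epsilon_M=O(\kappa^{M/2}).
\end{equation}

Next, the walk $X_0,\dots,X_{M-1}$ is determined by its ends, because it corresponds to the concatenation of the words $X_0$ and $X_{M-1}$. So $H(X_{M-1}\mid X_0)=(M-1)h$, and
\begin{equation}\label{memory}
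I(X_0;X_{M-1})\leq\log|L_{M-1}|-(M-1)\log|\lambda|=o(M).
\end{equation}

Suppose towards a contradiction that $\omega=e^{2\pi i\vartheta}$ with $\vartheta$ irrational. Let $q$ be a large denominator of a continued fraction convergent to $\vartheta$. For $1\leq j<q$, the distance from $j\vartheta$ to the nearest integer exceeds $1/(2q)$. So the points $1,\omega,\dots,\omega^{q-1}$ are at distance at least $2/q$ from each other. Take $M=\lceil C\log q\rceil$, with the constant $C$ so large that $\epsilon_M\leq q^{-4}$, and put $r=1/(4q)$. By~(\ref{rotate}) and Markov's inequality,
\begin{equation}\label{close}
\Pr\left(|\varphi(X_j)-\omega^j\varphi(X_0)|>r\right)\leq 4q^{-2}\quad\mbox{for } 0\leq j<q.
\end{equation}
Let $|z|=1$, and let $p$ be the probability that $|\varphi(X_0)-z|\leq r$. By~(\ref{close}) and stationarity, the law of $\varphi(X_0)$ gives mass at least $p-4q^{-2}$ to each of the $q$ disjoint discs of radius $2r$ centred at $z,\omega z,\dots,\omega^{q-1}z$. Hence $p\leq 2/q$.

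Now consider the event $|\varphi(X_{M-1})-\omega^{M-1}\varphi(X_0)|\leq r$. It has probability at least $\tfrac12$ by~(\ref{close}), since $M\leq q$. We have just seen that it would have probability at most $2/q$ if $X_0$ and $X_{M-1}$ were independent. So~(\ref{info}) gives $I(X_0;X_{M-1})\geq\tfrac12\log q-O(1)$. But~(\ref{memory}) gives $I(X_0;X_{M-1})=o(\log q)$, which is a contradiction for large $q$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{main}
Let $L$ be a $\delta$-doubled language, for instance a power-free language, with growth rate $\alpha>1$. Then there are roots of unity $\omega_1=1,\omega_2,\dots,\omega_R$, not necessarily distinct, and a number $\rho<\alpha$, such that
\[
c(n)=(\omega_1^n+\dots+\omega_R^n)\,\alpha^n+O(\rho^n).
\]
If $d$ is a common multiple of the orders of the $\omega_i$, then the following hold.
\begin{enumerate}
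\item As $n$ runs through the multiples of $d$, the number of circular words of length $n$ whose conjugates all lie in $L$ is asymptotic to $R\alpha^n/n$.
\item There are polynomials $P_0,\dots,P_{d-1}$ such that $|L_n|=P_{n\bmod d}(n)\,\alpha^n+O(\rho^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem~\ref{traceformula} with Lemma~\ref{unity}, and increase $\rho$ to absorb the $\lambda_i$ of modulus less than $\alpha$. For~(a), a circular word of length $n$ has $n$ distinct conjugates unless it is a power of a shorter word, and $L_n$ contains at most $\alpha^{n/2+o(n)}$ such powers.
\end{proof}

\begin{corollary}\label{computable}
Let $L$ be the $k$-ary $\beta$-free or $\beta^+$-free language, and suppose that $\alpha(L)>1$.
\begin{enumerate}
\item If $\beta$ is rational, then $\alpha(L)$ is computable. For fixed $k$ and $\beta$, it can be found to within $\epsilon$ in time polynomial in $1/\epsilon$.
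\item The growth rate of the $k$-ary $\gamma$-free language tends to $\alpha(L)$ as $\gamma$ increases to $\beta$ (in the $\beta$-free case) or decreases to $\beta$ (in the $\beta^+$-free case).
\end{enumerate}
\end{corollary}

\begin{proof}
Both parts follow from Theorem~\ref{traceformula}\ref{tc}. For~(a), it suffices to approximate the spectral radius $\alpha_M$ of $A_M$ for some $M=O(\log(1/\epsilon))$, and $A_M$ has at most $k^M$ rows. For~(b), fix $\delta<1-1/\beta$. Given $M$, the $\gamma$-free language is $\delta$-doubled and agrees with $L$ up to length $M$ once $\gamma$ is close enough to $\beta$ on the stated side.
\end{proof}

\section{$\alpha(\mathcal{T}_k)>1$ for $k=12,14,\dots,26$}\label{even}

The following cases of a conjecture of Ochem are known.

\begin{result}\label{known}
We have $\alpha(\mathcal{T}_k)>1$ for $k\in\{3,4\}$~\textup{\cite{Ochem}}, for $5\leq k\leq 10$~\textup{\cite{KR}}, for odd $k$ with $7\leq k\leq 101$~\textup{\cite{TS}}, and for $k\geq 27$~\textup{\cite{CMRexp}}.
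\end{result}

In this section we treat the remaining values. We take a periodic word made of zigzag permutations of the alphabet, and from time to time we permute the names of three letters. Our description of words by the gaps between equal letters is a form of Pansiot's encoding~\cite{Pansiot}, in the spirit of Shur and Gorbunova~\cite{SG}. The idea of perturbing a periodic word by permutations with small disjoint supports, some of which serve as counters, comes from Carpi~\cite{Carpi}.

Throughout this section, let $k=2m$ with $6\leq m\leq 13$, and let the alphabet be $\mathbb{Z}_k$. Positions are numbered from $0$, and position $j=tk+i$, where $0\leq i<k$, lies in \emph{row} $t$ and \emph{column} $i$. Define the infinite word $B$ by
\[
B(tk+i)=\begin{cases}(t+i)/2 &\mbox{if $t+i$ is even;}\\ (t-i-1)/2 &\mbox{if $t+i$ is odd.}\end{cases}
\]
Rows $2x$ and $2x+1$ of $B$ are
\begin{align*}
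&x,\ x-1,\ x+1,\ x-2,\ \dots,\ x+m-1,\ x+m,\\
&x,\ x+1,\ x-1,\ x+2,\ \dots,\ x+m+1,\ x+m.
\end{align*}
The \emph{gap} at a position is the distance to the next occurrence of the same letter. We give the position the \emph{sign} $-$, $0$, or $+$ if its gap is $k-1$, $k$, or $k+1$, respectively. We call $0(+-)^{m-1}$ a \emph{short block} and $0(+-)^m$ a \emph{long block}. The following facts are immediate from the definition of $B$.
\begin{itemize}
\item We have $B(j+k^2)=B(j)+m$, and $B(j+2)=B(j)\pm 1$ if $j$ and $j+2$ lie in the same row.
\item The signs of an even row are $0(+-)^{m-1}0$, and those of an odd row are $(+-)^m$. So the signs of $B$ form short and long blocks alternately.
\item Any $k+1$ consecutive positions of $B$ contain every letter.
\end{itemize}

Let $a_x=(2x+1)k-2$. The letters of $B$ at $a_x$, $a_x+1$, $a_x+2$ are $x+m-1$, $x+m$, $x$. Let $\pi_x$ be the $3$-cycle
\[
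x+m-1\ \mapsto\ x+m\ \mapsto\ x\ \mapsto\ x+m-1.
\]
Let $T$ be any set of positive integers that are congruent to $1$, $3$, or $5$ modulo $m$. Define
\[
W(j)=g_j(B(j)),\qquad g_j=\pi_{x_1}\circ\dots\circ\pi_{x_n},
\]
where $x_1<\dots<x_n$ are the elements $x\in T$ with $a_x\leq j$. The three \emph{classes}
\[
Y_x=\{x-1,\ x,\ x+m-1,\ x+m\},\qquad x\in\{1,3,5\},
\]
are disjoint, since $m\geq 6$. Each $\pi_x$ with $x\in T$ permutes one class and fixes all other letters.

Including $x$ in $T$ changes only the gaps at $a_x-k$, $a_x-k+1$, and $a_x-k+2$, where $B$ has the letters $x+m$, $x+m-1$, and $x$. The signs there change from $+-0$ to $0+-$, which exchanges a long block with the short block that follows it. Thus the signs of $W$ still form a sequence of short and long blocks.

Suppose that $W$ has a factor of exponent greater than $k/(k-1)$. Then there are an integer $p\geq 1$ and an interval $J$ of $e$ positions such that
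\begin{equation}\label{rep}
e>\frac{p}{k-1}\qquad\mbox{and}\qquad W(j)=W(j+p)\ \mbox{ for all } j\in J.
\end{equation}
The next three lemmas show that $p$ is a multiple of $k^2$.

\begin{lemma}\label{short}
We have $p\geq m(k-1)$.
\end{lemma}

\begin{proof}
Comparing lengths of blocks shows how a letter moves from one occurrence to the next.
\begin{itemize}
\item From the $i$th $+$ of a long (short) block, it moves to the $i$th (respectively, $(i+1)$st) $+$ of the next block. The only exception is when this would be the $m$th $+$ of a short block, and then it lands on a $0$.
\item From the $i$th $-$ of a long (short) block, it moves to the $(i-1)$st (respectively, $i$th) $-$ of the next block. The only exception is when this index is zero, and then it lands on a $0$.
\end{itemize}

Suppose that $p<m(k-1)$. For each $j\in J$, the number $p$ is a sum of $\nu$ successive gaps of the letter $W(j)$, where $\nu(k-1)\leq p\leq\nu(k+1)$ and $\nu\leq m-1$. These ranges for $p$ are disjoint for different $\nu\leq m-1$, so $\nu$ does not depend on $j$. By~(\ref{rep}), we have $e>\nu$. Adjacent positions have different signs, so $\nu\geq 2$ and $e\geq 3$.

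Suppose that $J$ contains both positions of the $i$th pair $+-$ of some block. The first of these two letters keeps the sign $+$ until it has left at least $m-i$ short blocks. The second keeps the sign $-$ until it has left $i$ long blocks. Until then they pass through the same blocks, so at each of the first $m$ steps at least one of them still has its original sign. Hence each of the first $\nu$ gaps of the first letter is at least the corresponding gap of the second, and the inequality is strict at the first step. The two sums cannot both equal $p$.

So the signs on $J$ do not contain $+-$. This forces $e=3$ and $\nu=2$, with signs $-0+$. By the two rules above, the first letter gives $p\leq 2k-1$ and the last gives $p\geq 2k+1$, a contradiction.
\end{proof}

For $j\in J$, let $\Delta(j)=B(j+p)-B(j)\in\mathbb{Z}_k$. By~(\ref{rep}),
\begin{equation}\label{relabel}
B(j)=\psi_j(B(j+p)),
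\end{equation}
where $\psi_j=g_j^{-1}\circ g_{j+p}$ is the product of the $\pi_x$ with $x\in T$ and $j<a_x\leq j+p$.

Cut $J$ wherever $j$ or $j+p$ passes to a new row, and call the pieces \emph{segments}. All segments but the first and the last are \emph{interior}. On a segment, the row and the column of $j+p$ exceed those of $j$ by constants $s$ and $r$, where $p=sk+r$ and $|r|<k$. An interior segment has length $k-|r|$. Call a segment \emph{even} or \emph{odd} according to the parity of $s+r$. If $k\nmid p$, then even and odd segments alternate, and two consecutive interior segments have total length $k$. Since $k\geq 12$, if no segment is longer than $4$, then there are at most three segments. From the definition of $B$, we see that
\begin{itemize}
\item on an even segment, $\Delta$ takes the values $(s+r)/2$ and $(s-r)/2$ alternately; and
\item on an odd segment, $\Delta(j),\Delta(j+2),\Delta(j+4),\dots$ is an arithmetic progression with difference $\pm 2$.
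\end{itemize}

\begin{lemma}\label{medium}
We have $p\geq k^2$.
\end{lemma}

\begin{proof}
Suppose that $p<k^2$. Since $a_{x+m}=a_x+k^2$, the product $\psi_j$ has at most one factor acting on each class. By~(\ref{relabel}), there are three possibilities:
\begin{itemize}
\item $\Delta(j)=0$;
\item $\Delta(j)\in\{-1,m\}$, and $B(j)\equiv 1,3$, or $5\pmod m$; or
\item $\Delta(j)=m+1$, and $B(j)\equiv 0,2$, or $4\pmod m$.
\end{itemize}
No two of $0,-1,m,m+1$ differ by $2$ in $\mathbb{Z}_k$, so odd segments have length at most $2$. If $j$ and $j+2$ lie in the same even segment, then $\Delta(j)=\Delta(j+2)$ and $B(j+2)=B(j)\pm 1$, and the list shows that $\Delta(j)=0$. So an even segment of length at least $4$ would have $s+r\equiv s-r\equiv 0\pmod{2k}$. Then $r=0$ and $2k\mid s$, which is impossible for $0<p<k^2$.

Thus every segment has length at most $3$, and $e\leq 9$. By Lemma~\ref{short}, we have $e\geq m+1\geq 7$. So there are exactly three segments, and one of them has length $3$ and is even. Let $s$ and $r$ be its constants. Since $k<p<9(k-1)$, we have $1\leq s\leq 9$. As $\Delta$ vanishes at the ends of this segment, we have $r=\pm s$, and then $\Delta=s$ at its middle position. Hence $|r|=s\in\{m,m+1\}$. But now the interior segment has length $|r|$ or $k-|r|$, which is at least $m-1>3$, a contradiction.
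\end{proof}

\begin{lemma}\label{long}
The number $p$ is a multiple of $k^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{medium}, we have $e\geq k+2>12$, so some segment has length at least $5$. Since $\psi_j$ preserves each class and fixes all other letters, there are three possibilities modulo $m$:
\begin{itemize}
\item $\Delta(j)\equiv 0$;
\item $\Delta(j)\equiv -1$, and $B(j)\equiv 1,3$, or $5$; or
\item $\Delta(j)\equiv 1$, and $B(j)\equiv 0,2$, or $4$.
\end{itemize}
As $m\geq 6$, the residues $0,\pm 1$ contain no three-term progression with difference $2$. So odd segments have length at most $4$, and the segment of length at least $5$ is even. As in the previous proof, both values of $\Delta$ on it are $0$ modulo $m$. Hence $s+r\equiv s-r\equiv 0\pmod k$, and $r\in\{0,\pm m\}$.

If $r=\pm m$, then interior segments have length $m$, so they are all even. Since parities alternate, it follows that $e\leq m+8$. However, $s\equiv m\pmod k$ and $p\geq k^2$ give $p\geq(k+m)k-m$, and so $e>k+m$, a contradiction. Therefore $r=0$ and $k\mid s$.
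\end{proof}

We now choose the set $T$. The final count uses an inductive argument that is standard in this area; see~\cite{BR} for its history.

\begin{theorem}\label{exponential}
For $k\in\{12,14,\dots,26\}$, we have $\alpha(\mathcal{T}_k)\geq 1.7^{1/k^2}$.
\end{theorem}

\begin{proof}
Fix $x\in\{1,3,5\}$. On the class $Y_x$, let $u$ be the permutation that adds $m$, and let $v=\pi_x\circ u$. Then $u$ is a product of two disjoint transpositions, and $v$ is a $3$-cycle. For $n\geq 1$, put $y_n=v$ if $x+(n-1)m\in T$, and $y_n=u$ otherwise. For $n\geq 0$, let
\[
\sigma(n)=y_1\circ\dots\circ y_n\qquad\mbox{and}\qquad I_n=\{j\geq 0\colon\ a_x+(n-1)k^2\leq j<a_x+nk^2\}.
\]
Choosing $T$ is the same as choosing the three sequences $(y_n)$. Since $\pi_{x+nm}=u^n\pi_xu^{-n}$ on $Y_x$, the restriction of $g_j$ to $Y_x$ is $\sigma(n)u^{-n}$ for $j\in I_n$.

Suppose that~(\ref{rep}) holds, and write $p=qk^2$ by Lemma~\ref{long}. If $j\in J\cap I_n$ and $b=B(j)\in Y_x$, then $j+p\in I_{n+q}$ and $B(j+p)=u^q(b)$. So $\sigma(n)$ and $\sigma(n+q)$ agree at $u^{-n}(b)$. Two even permutations of four points that agree at two points are equal. Hence
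\begin{equation}\label{state}
\sigma(n)=\sigma(n+q)\quad\mbox{whenever $B$ has two distinct letters of $Y_x$ on } J\cap I_n.
\end{equation}
This happens for at least one $n$, because $J$ contains $k+1$ consecutive positions, which carry all four letters of $Y_x$ and meet at most two of the $I_n$.

We use the classes $Y_1$ and $Y_3$ as counters. Identify the class with the field $\{0,1,\zeta,\zeta^2\}$ in such a way that $u(z)=z+1$ and $v(z)=\zeta z$, and write $(a,b)$ for the map $z\mapsto\zeta^az+b$. For $Y_1$, let $(y_n)$ be the periodic sequence $(vvu)^\omega$. Then $\sigma(n)$ runs cyclically through the nine distinct maps
\[
(0,0),\ (1,0),\ (2,0),\ (2,\zeta^2),\ (0,\zeta^2),\ (1,\zeta^2),\ (1,1),\ (2,1),\ (0,1).
\]
For $Y_3$, let $(y_n)$ be $(vuvvu)^\omega$. Then $\sigma(n)$ runs cyclically through the ten distinct maps
\[
(0,0),\ (1,0),\ (1,\zeta),\ (2,\zeta),\ (0,\zeta),\ (0,\zeta^2),\ (1,\zeta^2),\ (1,1),\ (2,1),\ (0,1).
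\]
By~(\ref{state}), both $9$ and $10$ divide $q$. Write $q=90i$.

Now consider the class $Y_5$. The values of $n$ with $|J\cap I_n|\geq k+1$ are consecutive. If there are $\ell$ of them, then
\[
\ell k^2+2k\geq e>\frac{90ik^2}{k-1}\geq 3.6\,ik^2,
\]
so $\ell\geq 3i+1$. By~(\ref{state}), we conclude that
\begin{equation}\label{bad}
\sigma(n)=\sigma(n+90i)\quad\mbox{for $3i+1$ consecutive values of $n$.}
\end{equation}

Call $y_1\dots y_N\in\{u,v\}^N$ \emph{good} if $\sigma(0),\dots,\sigma(N)$ do not satisfy~(\ref{bad}) for any $i\geq 1$, and let $t_N$ be the number of good words. We claim that $t_N\geq 1.7\,t_{N-1}$ for all $N\geq 1$. If a word of length $N$ is not good, but its prefix of length $N-1$ is, then for some $i$ the values $\sigma(N-3i),\dots,\sigma(N)$ are copies of the values $90i$ places earlier. The word is then determined by $i$ and its good prefix of length $N-3i-1$. By induction,
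\[
t_N\geq 2t_{N-1}-\sum_{i\geq 1}t_{N-3i-1}\geq\left(2-\frac{1}{1.7^3-1}\right)t_{N-1}\geq 1.7\,t_{N-1},
\]
where terms with a negative index are zero. This proves the claim.

If the sequence for $Y_5$ begins with a good word of length $N$, then the prefix of $W$ on $I_0\cup\dots\cup I_N$ lies in $\mathcal{T}_k$. This prefix has length $a_5+Nk^2$, and it determines $\sigma(1),\dots,\sigma(N)$. So $\mathcal{T}_k$ has at least $1.7^N$ words of that length.
\end{proof}

\section{$\CRTW(k)=\RT(k)$}\label{thresholds}

By Result~\ref{known} and Theorem~\ref{exponential}, the language $\mathcal{T}_k$ grows exponentially for every $k\geq 3$. So for $k\geq 3$, Theorem~\ref{main} and Corollary~\ref{computable} apply to the $\beta^+$-free words for every $\beta\geq\RT(k)$, and to the $\beta$-free words for every $\beta>\RT(k)$. For $k=2$, they apply as soon as the language contains the $\tfrac73^+$-free words, by a theorem of Karhum\"aki and Shallit~\cite{KS}. The other infinite binary power-free languages grow polynomially~\cite{KS}, and they contain Thue's arbitrarily long $2^+$-free circular words. Hence
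\[
\limsup_{n\to\infty}c(n)^{1/n}=\alpha(L)\quad\mbox{for every infinite power-free language } L,
\]
and $\alpha(L)$ is computable whenever the exponent is rational.

\begin{theorem}\label{weak}
For every $k\geq 3$, there are positive integers $d$ and $R$ such that the number of $k$-ary $\RT(k)^+$-free circular words of length $n$ is asymptotic to $R\,\alpha(\mathcal{T}_k)^n/n$ as $n$ runs through the multiples of $d$. In particular, $\CRTW(k)=\RT(k)$ for every $k\geq 2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to $\mathcal{T}_k$. The circular words obtained are $\beta$-free for every $\beta>\RT(k)$, so $\CRTW(k)\leq\RT(k)$. The reverse inequality is trivial, and the case $k=2$ is Thue's.
\end{proof}

One extra letter is enough to reach the missing lengths.

\begin{theorem}
For every $k\geq 4$, we have $\RT(k)\leq\CRTI(k)\leq\RT(k-1)$.
\end{theorem}

\begin{proof}
Put $\gamma=\RT(k-1)$, let $\gamma<\beta<2$, and let $d$ be given by Theorem~\ref{weak} for $k-1$ letters. Write a large integer $N$ as $n+t$, where $d\mid n$ and $0\leq t<d$. Take a $\gamma^+$-free circular word of length $n$ on $k-1$ letters. Insert $t$ copies of a new letter, with at least $n/d$ old letters between any two of them.

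Let $xyx$ be a factor of a conjugate of the result, with $x$ nonempty. Deleting the new letters gives a factor $x'y'x'$ of a conjugate of the old word, so $|x'|\leq(\gamma-1)|xy|$. If $x$ does not contain the new letter, then $x=x'$. Otherwise $|xy|\geq n/d$ and $|x|\leq|x'|+d$. In both cases $|xyx|/|xy|\leq\gamma+d^2/n$, which is less than $\beta$ when $N$ is large. So there are $k$-ary $\beta$-free circular words of every sufficiently large length.
\end{proof}

\section{Conclusion}

We have shown that, whenever a power-free language grows exponentially, its circular words are counted by
\[
c(n)=(\omega_1^n+\dots+\omega_R^n)\,\alpha^n+O(\rho^n),
\]
and we have deduced that $\CRTW(k)=\RT(k)$ on every alphabet. For the intermediate threshold, our bounds give $\CRTI(k)=1+1/k+O(1/k^2)$, whereas the strong threshold is about $1+2/k$.

We conjecture that $R=1$ for every power-free language of exponential growth. This would give $c(n)\sim\alpha^n$, and with it the rest of~(\ref{conj}). A proof will have to use more about powers than we have used in Sections~\ref{trace} and~\ref{roots}. For example, over $\{\mathtt{0},\mathtt{1},\mathtt{2},\mathtt{3}\}$, forbid the words of length $5$ in which even and odd letters do not alternate. The resulting language is $\tfrac15$-doubled, and $c(n)=2^n+(-2)^n$ for all $n\geq 5$.

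\end{document}
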